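\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator*{\minimize}{minimize}

\begin{document}

\title{\bf Tuning Convex Clustering Is NP-Hard,\\ Even for Noisy Planar Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convex clustering is widely used as a tractable alternative to $k$-means, and its regularization path is commonly read as a dendrogram. To obtain a prescribed number of clusters, however, one must search this path. We show that the path can simulate arbitrary circuits, and that the simulation survives noise. This already happens in the plane, that is, for supervised convex clustering with one feature and one Gaussian supervising variable. Two consequences follow. First, with bounded data and weights, two observations can fuse and split $2^{\Omega(n)}$ times, for every perturbation of the data up to a constant size. Second, it is NP-hard to decide whether some value of the regularization parameter gives $K$ clusters, even if the alternative is that every value gives either one cluster or at least $K^{100}$. Both results have counterparts in three dimensions for Gaussian kernel weights computed from the noisy data. In contrast, for fixed weights and a given parameter value, the exact partition of noisy data can be found in polynomial time with high probability.
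\end{abstract}

\section{Introduction}

Most clustering criteria lead to hard combinatorial problems; $k$-means, for example, is NP-hard even in the plane \citep{mahajan}. Convex clustering \citep{pelckmans,lindsten,hocking} avoids this by giving each observation its own centroid and pulling the centroids together with a convex fusion penalty. The solution is unique, it is Lipschitz in the data, and fast algorithms approximate it \citep{chilange,sun}. The number of clusters is controlled only indirectly, through a regularization parameter $\lambda$. Our goal is to find out whether the method remains tractable once the choice of $\lambda$ is counted as part of the computation.

Supervised convex clustering \citep{wang} shows why this matters. That method fuses the centroids of the features together with those of a noisy supervising variable. Its adaptive algorithm begins by finding a parameter value that gives the desired number of clusters, and its authors propose to display the path as a dendrogram. Both steps are natural if clusters only merge as $\lambda$ grows. One might hope that any splits are few, at least for noisy data.

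Much work has asked when there are no splits. \citet{hocking} observed that splits can occur, and conjectured that they do not for uniform or Gaussian kernel weights. \citet{chiquet} proved this for uniform and multiplicative weights, and \citet{chistein} gave conditions on the weights under which a tree is recovered. \citet{weylandt} developed fast approximations of the whole path. \citet{jiang} gave a test that certifies the exact clusters after finitely many interior point iterations, for multiplicative weights and all but finitely many $\lambda$. These results do not bound the number of events on a general path or the cost of tuning.

A separate literature studies the paths of supervised methods. They can have exponentially many pieces for the support vector machine \citep{gartner} and the lasso \citep{mairal}. For the lasso this behavior is fragile: in the smoothed model of \citet{spielman}, a small random perturbation of the design makes the path polynomial \citep{lisinger}. A robust lower bound for convex clustering therefore faces two obstacles. There is no design matrix in which to encode a construction. Moreover, the centroids are a nonexpansive function of the data, so it is unclear how anything could be amplified above the noise.

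In this paper we overcome both obstacles by computing with the \emph{directions} between centroids. We construct a gadget of three observations that amplifies an angle and passes it to a smaller spatial scale, and we show that chains of such gadgets evaluate arbitrary circuits. This gives an exponential lower bound on the smoothed complexity of the path and the NP-hardness of tuning. To our knowledge, these are the first results of either kind for convex clustering. Computing with vectors of fixed length goes back to the linkages of \citet{kempe}, and the idea that a long path can be made to solve an NP-hard problem appears in \citet{disser} for the simplex method.

\section{The Complexity of the Clustering Path}

We first fix the problem and state the simulation theorem. We then give its two consequences, and finally turn to data-driven weights and to computation at a single $\lambda$.

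\subsection{General Model \& Formulation}

Given data $z_1,\dots,z_n\in\R^d$, symmetric weights $w_{ij}\ge0$ and $\lambda\ge0$, let $u(\lambda)$ be the unique solution of
\begin{equation}\label{eq:cc}
\minimize_{u_1,\dots,u_n\in\R^d}\quad \frac12\sum_{i=1}^n\|z_i-u_i\|^2+\lambda\sum_{i<j}w_{ij}\|u_i-u_j\|,
\end{equation}
where the norms are Euclidean. With $z_i=(y_i,\mathbf X_{i\cdot})$, this is supervised convex clustering with a Gaussian supervising variable, equal loss weights and no additional covariates. A pair with $w_{ij}>0$ is an \emph{edge}.

Two observations are \emph{fused} if their centroids are equal, and the resulting classes are the \emph{clusters}. They \emph{split $N$ times} if there are $\lambda_1<\lambda_1'<\dots<\lambda_N<\lambda_N'$ such that they are fused at each $\lambda_k$ and at no $\lambda_k'$. We say that $z$ is \emph{within $\eta$ of} $z^0$ if $\|z_i-z_i^0\|\le\eta$ for all $i$.

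A point $u$ solves \eqref{eq:cc} if and only if there are vectors $f_{ij}=-f_{ji}$ with
\begin{equation}\label{eq:kkt}
z_i-u_i=\lambda\sum_j w_{ij}f_{ij},\qquad \|f_{ij}\|\le1,\qquad f_{ij}=\frac{u_i-u_j}{\|u_i-u_j\|}\ \text{ if }u_i\ne u_j .
\end{equation}
We use four standard facts. The solution is continuous in $\lambda$ and nonexpansive in $z$. The centroids lie in the convex hull of the data. The residuals $z_i-u_i$ sum to zero. If there is one cluster at $\lambda$, there is one cluster at every larger value.

\subsection{Paths Simulate Circuits}

Let $\Psi$ be a finite set of continuous functions from $\R$ or $\R^2$ to $[0,1]$. A \emph{network} over $\Psi$ has an input node $0$ and gates $1,\dots,m$. Gate $k$ applies some $\psi_k\in\Psi$ to earlier nodes, and each node is used as an argument at most twice. An \emph{$\varepsilon$-evaluation at $t$} is a list of real numbers $x_0,\dots,x_m$ such that $|x_0-t|\le\varepsilon$ and each $x_k$ is within $\varepsilon$ of $\psi_k$ applied to the listed values of its arguments.

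\begin{theorem}[Simulation]\label{thm:sim}
For every $\Psi$ and $\varepsilon\in(0,1)$ there are constants $C,\delta,\eta>0$ with the following property. For every network over $\Psi$ with $m\ge1$ gates there are $n\le Cm$ points $z_i^0\in\R^2$ of norm at most $3$, at most $Cm$ edges with weights in $\{\frac14,\frac12,\frac34,1,2\}$, and observations $o,p_0,\dots,p_m$, such that for every $z$ within $\eta$ of $z^0$ and every $t\in[-1,1]$, the scaled angles
\[
x_k=\delta^{-1}\arg\big(u_{p_k}(\lambda)-u_o(\lambda)\big),\qquad \lambda=1+\delta^2t,
\]
are well defined and form an $\varepsilon$-evaluation at $t$.
\end{theorem}

The tolerance $\eta$ does not depend on the size or depth of the network. To see the mechanism, read \eqref{eq:kkt} as a balance of forces, in which each edge is a string of constant tension. When several strings are almost parallel, a small longitudinal force turns them through a much larger angle, as with a taut rope. This provides both amplification and a nonlinearity. Each gate sits much closer to the \emph{hub} $o$ than the gates before it. It therefore feels their directions but hardly disturbs them, and information flows one way.

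\subsection{Special Case: Exponentially Many Splits}

Our first application iterates a map that folds the unit interval over itself.

\begin{theorem}[Smoothed path complexity]\label{thm:exp}
There are constants $c,\eta>0$ such that for every large $n$ there are points $z_1^0,\dots,z_n^0\in\R^2$ of norm at most $3$, taking at most $1/c$ distinct values, and $O(n)$ edges with weights in $[c,2]$, with the following property. For every $z$ within $\eta$ of $z^0$, two specified observations split at least $2^{cn}$ times.
\end{theorem}

Suppose that $z_i\sim N(z_i^0,\sigma^2\mathbf I)$ independently. This is the Gaussian model of \citet{wang} with a bounded number of groups. The data are within $\eta$ of $z^0$ with probability $(1-e^{-\eta^2/2\sigma^2})^n$. Hence, for every $\sigma$ below an absolute constant, the expected number of splits is at least $2^{cn/2}$. For $\sigma\le\eta/(2\sqrt{\log n})$, there are $2^{cn}$ splits with probability at least $1-1/n$.

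\subsection{Special Case: Choice of Regularization Parameter}

The folding map runs through all bit strings as $\lambda$ varies. We feed these to a Boolean formula.

\begin{theorem}[Hardness of tuning]\label{thm:np}
Fix an integer $\ell\ge2$. From a 3-CNF formula one can compute in polynomial time points $z_1^0,\dots,z_n^0\in\R^2$, weights, and an integer $K\ge2$, all rational with $O(\log n)$ bits, such that for every $z$ within $1/n$ of $z^0$:
\begin{enumerate}
\item[(a)] if the formula is satisfiable, some $\lambda$ gives exactly $K$ clusters;
\item[(b)] otherwise, every $\lambda\ge0$ gives either one cluster or at least $K^\ell$ clusters.
\end{enumerate}
\end{theorem}

Thus it is NP-hard to decide whether the path contains a partition into $K$ clusters. It is also NP-hard to approximate the smallest nontrivial number of clusters on the path to within any fixed power. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, adding Gaussian noise of size $\sigma=n^{-2}$ does not make either task tractable.

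\subsection{Practical Issues}

\subsubsection{Choice of Weights}

The weights above are inputs to the problem. In applications they are usually computed from the data by a Gaussian kernel. This does not remove the difficulty.

\begin{theorem}[Gaussian kernel weights]\label{thm:kernel}
Let $d=3$, and let $w_{ij}=\exp(-\|z_i-z_j\|^2)$ for all pairs, computed from the perturbed data $z$. There is a constant $c>0$ such that:
\begin{enumerate}
\item[(a)] for infinitely many $n$ there is a data set $z^0$ such that, for every $z$ within $n^{-1/c}$ of $z^0$, two specified observations split at least $2^{n^c}$ times;
\item[(b)] Theorem~\ref{thm:np} holds for these weights, with $n^{-1/c}$ in place of $1/n$; the reduction outputs only $z^0$ and $K$.
\end{enumerate}
\end{theorem}

\subsubsection{Exact Clusters at a Given Parameter}

Clusters are defined by exact equalities, while algorithms return approximations. The next result shows that, for noisy data, this is not the source of the hardness.

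\begin{theorem}[A single $\lambda$ is tractable]\label{thm:gap}
Fix $z^0\in(\R^d)^n$, the weights and $\lambda$, and put $W=1+\lambda\sum_{i<j}w_{ij}$. Let $z_i\sim N(z_i^0,\sigma^2\mathbf I)$ independently, and let $\sigma,\zeta\in(0,1]$. With probability at least $1-\zeta$, any two centroids are either equal or at distance more than
\[
\Delta=\Big(\frac{\zeta\sigma}{40\,d\,W n^{n+2}}\Big)^{2n+2}.
\]
\end{theorem}

On this event, any point within $\Delta/8$ of $u(\lambda)$ determines the partition. The objective is strongly convex, so the ellipsoid method \citep{gls} finds such a point in time polynomial in $n$, $d$, $\log(1/\Delta)$ and $\log(2+\max_i\|z_i\|)$.

\section{Discussion}

For noisy data and fixed weights, the partition at any given $\lambda$ can be computed exactly in polynomial time, but finding a $\lambda$ that gives a desired number of clusters is NP-hard. Convexity thus moves the combinatorial difficulty of clustering into the tuning step. Any polynomial bound for an exact path algorithm, supervised or not, needs assumptions beyond boundedness and noise. Uniform weights are one setting in which the path is known to be simple \citep{chiquet}.

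Our results concern exact fusion. The centroids in our construction are separated by exponentially small distances, which also shows that the gap in Theorem~\ref{thm:gap} cannot be made inverse polynomial. The centroids themselves can still be approximated along a grid of values of $\lambda$, as in \citet{weylandt}. What can fail is that the grid finds the partitions on the path. We also do not claim that typical data sets contain such circuits, and we have not optimized any constants.

Several questions remain. In Theorem~\ref{thm:np} the number $K$ grows with the instance, and we do not know the complexity for fixed $K$. It would also be useful to treat Gaussian kernel weights in the plane, nearest neighbor weights, and the non-Gaussian losses of \citet{wang}.

\newpage
\appendix
\begin{center}{\bf\Large Supplementary Materials}\end{center}

Appendix~\ref{app:gates} shows that one rational gate is universal, and Appendix~\ref{app:sim} builds this gate from centroids. Appendix~\ref{app:hard} converts angles into fusions. Appendices~\ref{app:kernel} and~\ref{app:gap} prove Theorems~\ref{thm:kernel} and~\ref{thm:gap}. We identify $\R^2$ with $\mathbb C$ and write $\ii$ for the imaginary unit.

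\section{Elementary Gates}\label{app:gates}

An \emph{elementary gate} has rational parameters $g,h,c$. It reads numbers $x,y$ through two \emph{wires}, which may come from the same source. Its output $\beta$ and an auxiliary value $\gamma$ solve
\begin{equation}\label{eq:gate}
\beta-\gamma=A:=g+\tfrac14(x+y),\qquad \beta^2-\gamma^2=B:=h+\tfrac14(x^2+y^2),
\end{equation}
so that $\beta=(A+B/A)/2$. The gate is \emph{admissible} at $(x,y)$ if
\begin{equation}\label{eq:adm}
A>0\quad\text{and}\quad \gamma<c-\gamma<\beta .
\end{equation}
A \emph{block} is a finite acyclic circuit of elementary gates with one output gate. Each input feeds at most two wires, each gate feeds at most four, and the output gate feeds none. The output of a block can therefore serve as an input to two further blocks.

\begin{lemma}\label{lem:block}
For every continuous $\psi:\R^k\to\R$, compact $D\subset\R^k$ and $\varepsilon>0$, there is a block whose gates are all admissible, and whose output is within $\varepsilon$ of $\psi$, for all inputs in $D$.
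\end{lemma}

\begin{proof}
Call $\psi$ realizable if this holds for all $D$ and $\varepsilon$. Locally uniform limits of realizable functions are realizable. So are compositions that respect the limits on wires: realize the outer function on a compact neighborhood of the range of the inner ones, and use uniform continuity.

Given rationals $a,\kappa,\kappa'$, take
\[
g=a-\kappa/2,\qquad h=a(2\kappa'-a)-\kappa^2/2,\qquad c=2\kappa'-3a/2.
\]
Write $x=\kappa+\xi_1$, $y=\kappa+\xi_2$, $S=(\xi_1+\xi_2)/4$ and $Q=(\xi_1^2+\xi_2^2)/4$. Then $A=a+S$ and
\begin{equation}\label{eq:offset}
\beta=\kappa'+\frac{(a+\kappa-\kappa')S+(S^2+Q)/2}{a+S}.
\end{equation}
Let $a\to\infty$ with $\xi_1,\xi_2$ bounded and $\kappa-\kappa'=O(a)$. Then $\beta=\kappa'+O(1)$, $\gamma=\kappa'-a+O(1)$ and $c-\gamma=\kappa'-a/2+O(1)$. So the gate is admissible for large $a$.

Fix rationals $\mu,q$, and form a block from two such gates with the same $a$. The first reads $x,y$ and has $(\kappa,\kappa')=(0,(1-\mu)a)$. The second takes both wires from the first and has $(\kappa,\kappa')=((1-\mu)a,q)$. By \eqref{eq:offset}, the output converges locally uniformly to
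\[
q+\mu(2-\mu)(x+y)/8 .
\]
Hence $q+\vartheta(x+y)$ is realizable for all real $q$ and all $\vartheta\le1/8$. Taking both wires from one input and composing two such functions, we obtain every affine function of one variable, and then $x+y$. In particular the identity is realizable. Binary trees of identity blocks supply any number of copies of a value, so all compositions of realizable functions are realizable.

Now take $\mu=q=0$ and $y=x$. By \eqref{eq:offset}, $a$ times the output of the block converges locally uniformly to $3x^2/8$. Following the block by multiplication by $8a/3$ shows that $x^2$ is realizable. Sums, affine maps and squares generate all polynomials, and the Weierstrass theorem completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:sim}}\label{app:sim}

We first consider the \emph{anchored} problem, in which $u_o$ is held at $0$. Its unique solution is characterized by \eqref{eq:kkt} at all observations other than $o$.

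\begin{proposition}\label{prop:core}
Fix $\Psi$ and $\varepsilon\in(0,1)$, and let $\delta>0$ be a sufficiently small rational. For every network with $m\ge1$ gates there is a connected anchored instance, the \emph{core}, with $O(m)$ observations and edges and with weights in $\{\frac14,\frac12,\frac34,1,2\}$. Its data $z^0$ lie in a fixed finite set of rational points of norm at most $3$. For $z$ within $\delta^3$ of $z^0$, $t\in[-1,2]$ and $\lambda=1+\delta^2t$, one of the following holds.
\begin{enumerate}
\item[] \emph{Closed:} all centroids are $0$.
\item[] \emph{Open:} the centroids other than $u_o$ are nonzero and distinct, and for specified observations $p_0,\dots,p_m$ the numbers $\delta^{-1}\arg u_{p_k}$ form an $\varepsilon$-evaluation at $t$.
\end{enumerate}
The core is open for $t\le1$ and closed for $t=2$.
\end{proposition}

\begin{proof}
All $O(\cdot)$ constants depend only on $\Psi$ and $\varepsilon$.

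\medskip\noindent\emph{Step 1: the circuit.}
Start with a \emph{source} gate that has no incoming wires and has $A=2$, $B=t-4$ and $c=-11/4$; we put $g=2$ and $h=-4$ for this gate. It has $\beta=t/4$ and $\gamma=t/4-2$, so it is admissible for $t\in[-1,2]$. Follow it by a block for $x\mapsto4x$, whose output represents node $0$. Replace each gate of the network by a block for its function. Choose one block for each function, by Lemma~\ref{lem:block}, with accuracy $\varepsilon/2$ for inputs in $[-2,3]$.

There are finitely many block types, and \eqref{eq:adm} is strict. By compactness there are $\varepsilon_1>0$ and $H$ with the following property. If $A$ and $B$ are changed by at most $\varepsilon_1$ at every gate, then \eqref{eq:adm} holds with slack at least $2\varepsilon_1$, all $|\beta|,|\gamma|\le H$, and the block outputs form an $\varepsilon$-evaluation at $t$. Indeed, we arrange this for the source together with its block, and for each other block type separately. It then holds for the whole circuit by induction, because block outputs stay in $[-2,3]$. Put
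\[
\omega_*=-H-1,\qquad \varepsilon_0=\min\{0.1,\ \varepsilon_1/(H+3)\}.
\]
Number the elementary gates $1,\dots,L$ in topological order, with the source first.

\medskip\noindent\emph{Step 2: the instance.}
Besides $o$, the observations form a chain
\[
s_1,a_1,b_1,\ s_2,a_2,b_2,\ \dots,\ s_L,a_L,b_L,\ s_{L+1}.
\]
For $k\le L$, the edges $s_ko$, $s_ka_k$, $a_ko$ and $a_kb_k$ have weight $1$, and $b_ks_{k+1}$ has weight $\frac12$. The edge $s_{L+1}o$ has weight $2$. Each wire from gate $j$ to gate $k$ adds $\frac14$ to the weight of $b_jb_k$. If gate $k$ feeds $q_k\le4$ wires, then $b_ko$ has weight $1-q_k/4$. The data are
\begin{align*}
z^0_{s_1}&=2\ii-\delta+\tfrac52\ii\delta^2, &
z^0_{s_{k+1}}&=2\ii-\tfrac12-\delta(1+\tfrac12\ii\omega_*),\\
z^0_{a_k}&=2-\ii+\delta(1+\ii c_k), &
z^0_{b_k}&=\tfrac12\mathbf 1_{k=1}+\ii\delta(g_k+\tfrac12\omega_*)-\tfrac12\delta^2(h_k+\tfrac12\omega_*^2).
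\end{align*}
The observations $p_0,\dots,p_m$ are the $b_k$ that belong to the output gates of the blocks.

\medskip\noindent\emph{Step 3: candidate solutions.}
Fix $z$ and $t$. For a vector of errors $e\in[-\varepsilon_0,\varepsilon_0]^{6L}$, define scaled angles for $k=1,\dots,L$ by
\begin{equation}\label{eq:angles}
\begin{aligned}
\tau_k&=1+e_{k1}, &\qquad \beta_k-\gamma_k+\tfrac12(\omega_k-\omega_*)&=A_k+e_{k4},\\
\chi_{k+1}+\tau_{k+1}&=1+e_{k2}, & \beta_k^2-\gamma_k^2+\tfrac12(\omega_k^2-\omega_*^2)&=B_k+e_{k5},\\
\omega_k&=\omega_*+e_{k3}, & \alpha_k+\gamma_k&=c_k+e_{k6}.
\end{aligned}
\end{equation}
Here $\tau_{L+1}$ means $\chi_{L+1}$, and $A_k,B_k$ are computed from the earlier $\beta_j$ by \eqref{eq:gate}, or from $t$ if $k=1$. These equations change $A_k$ and $B_k$ by at most $\varepsilon_1$. By Step 1 the angles are bounded, continuous in $e$, and satisfy $\gamma_k<\alpha_k<\beta_k$ and $\omega_k<\beta_k$.

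For $s_1$, put $P=z_{s_1}-\lambda\ii e^{\ii\delta\tau_1}$. Define $\chi_1$ by $P/|P|=\ii e^{\ii\delta\chi_1}$, and let $r=\max\{|P|-\lambda,0\}$. Taylor expansion gives
\begin{equation}\label{eq:top}
\chi_1=1-\tau_1+O(\delta),\qquad |P|-\lambda=\delta^2\big(3-2t+\tau_1(\tau_1-1)+O(\delta)\big).
\end{equation}
Since $|\tau_1(\tau_1-1)|\le0.11$, we have $r>0$ for $t\le1$ and $r=0$ for $t=2$. Also $r=O(\delta^2)$, and $\chi_k<\tau_k$ for all $k\le L$.

We now place points $\tilde u_v$, with $\tilde u_o=0$ and $|\tilde u_{s_1}|=1$, so that the arguments are as follows:
\[
\begin{array}{c|cccccc}
\text{vector}&\tilde u_{s_k}&\tilde u_{a_k}&\tilde u_{b_k}&\tilde u_{s_k}-\tilde u_{a_k}&\tilde u_{a_k}-\tilde u_{b_k}&\tilde u_{b_k}-\tilde u_{s_{k+1}}\\\hline
\text{argument}&\frac\pi2+\delta\chi_k&\delta\alpha_k&\delta\beta_k&\frac\pi2+\delta\tau_k&\delta\gamma_k&\delta\omega_k
\end{array}
\]
This is done one point at a time along the chain. If $\theta$ lies strictly between $\theta'$ and $\theta''$, and $|\theta'-\theta''|<\pi$, then
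\[
e^{\ii\theta}=\frac{\sin(\theta''-\theta)}{\sin(\theta''-\theta')}\,e^{\ii\theta'}+\frac{\sin(\theta-\theta')}{\sin(\theta''-\theta')}\,e^{\ii\theta''}
\]
with positive coefficients. We apply this with $\theta$ the argument of the current point, $\theta'$ that of the next point, and $\theta''$ that of their difference. The three cases require $\chi_k<\tau_k$, $\gamma_k<\alpha_k<\beta_k$ and $\omega_k<\beta_k$, which all hold. The formula also gives
\[
|\tilde u_{a_k}|=O(\delta)|\tilde u_{s_k}|,\qquad |\tilde u_{b_k}|<|\tilde u_{a_k}|,\qquad |\tilde u_{s_{k+1}}|=O(\delta)|\tilde u_{b_k}|.
\]
So the moduli are positive and strictly decreasing along the chain. For $j<k$ we have $|\tilde u_{b_k}|=O(\delta^2)|\tilde u_{b_j}|$, and hence
\begin{equation}\label{eq:wire}
\arg(\tilde u_{b_j}-\tilde u_{b_k})=\delta\beta_j+O(\delta^2).
\end{equation}

Our candidate is $u=r\tilde u$. Let $f_{vv'}$ be the unit vector along $\tilde u_v-\tilde u_{v'}$, except that $f_{s_1o}=P/\max\{|P|,\lambda\}$. Whether or not $r=0$, these vectors meet the last two conditions of \eqref{eq:kkt}, and the first condition holds at $s_1$. For $v\ne s_1$ we have $u_v=O(\delta^3)$.

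\medskip\noindent\emph{Step 4: exact balance.}
Put $N_v=\sum_{v'}w_{vv'}f_{vv'}$. Then
\begin{align*}
N_{a_k}&=e^{\ii\delta\alpha_k}+e^{\ii\delta\gamma_k}-\ii e^{\ii\delta\tau_k}
=2-\ii+\delta\big(\tau_k+\ii(\alpha_k+\gamma_k)\big)+O(\delta^2),\\
N_{s_{k+1}}&=\ii e^{\ii\delta\chi_{k+1}}+\ii e^{\ii\delta\tau_{k+1}}-\tfrac12e^{\ii\delta\omega_k}
=2\ii-\tfrac12-\delta\big(\chi_{k+1}+\tau_{k+1}+\tfrac12\ii\omega_k\big)+O(\delta^2).
\end{align*}
At $b_k$, the edge to $o$ and the outgoing wires have total weight $1$. By \eqref{eq:wire}, with sums over the incoming wires,
\begin{align*}
\operatorname{Im}N_{b_k}&=\delta\Big(\beta_k-\gamma_k+\tfrac12\omega_k-\tfrac14\sum\beta_j\Big)+O(\delta^2),\\
\operatorname{Re}N_{b_k}&=\tfrac12\mathbf 1_{k=1}-\tfrac12\delta^2\Big(\beta_k^2-\gamma_k^2+\tfrac12\omega_k^2-\tfrac14\sum\beta_j^2\Big)+O(\delta^3).
\end{align*}
Let $E_v=N_v-(z_v-u_v)/\lambda$. We substitute \eqref{eq:angles} and use $z_v-u_v=z_v^0+O(\delta^3)$ to get
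\begin{align*}
E_{a_k}&=\delta(e_{k1}+\ii e_{k6})+O(\delta^2), & \operatorname{Im}E_{b_k}&=\delta e_{k4}+O(\delta^2),\\
E_{s_{k+1}}&=-\delta(e_{k2}+\tfrac12\ii e_{k3})+O(\delta^2), & \operatorname{Re}E_{b_k}&=-\tfrac12\delta^2e_{k5}+O(\delta^3).
\end{align*}
For $k=1$, the term $t$ in $B_1$ cancels against $1/(2\lambda)=\frac12-\frac12\delta^2t+O(\delta^4)$.

After rescaling, the $6L$ real equations $E_v=0$ thus take the form $e=\mathcal R(e)$, where $\mathcal R$ is continuous and $\|\mathcal R(e)\|_\infty=O(\delta)$ uniformly in $L$. For small $\delta$, the map $\mathcal R$ sends the cube $[-\varepsilon_0,\varepsilon_0]^{6L}$ into itself. Brouwer's theorem gives a fixed point, whose candidate satisfies \eqref{eq:kkt} and is therefore the solution. It is closed if $r=0$. If $r>0$ it is open, by Step 1.
\end{proof}

It remains to release the hub.

\begin{lemma}\label{lem:hub}
Consider an anchored instance with $n_0$ observations other than $o$, with data $z^0$ of norm at most $3$, and let $0<\eta\le1/6$. Put $z^0_o=0$, and add $N>8(n_0+1)/\eta$ \emph{leaves} with datum $0$, each joined to $o$ with weight $1$. For $z$ within $\eta$ of $z^0$ and $\lambda\ge1/2$, the solution of \eqref{eq:cc} fuses all leaves with $o$. Moreover, the differences $u_v-u_o$ solve the anchored problem for data within $3\eta$ of $z^0$.
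\end{lemma}

\begin{proof}
The residual of a leaf $v$ is the projection of $y=z_v-u_o$ onto the disc of radius $\lambda$. Suppose $|u_o|\ge2\eta$. The component of $y$ along $-u_o$ is at least $|u_o|-\eta\ge\max\{\eta,|y|/3\}$. So the component of the residual is at least $\min\{\eta,\lambda/3\}=\eta$. Each of the other $n_0+1$ residuals has norm at most $8$, so the residuals cannot sum to zero. Hence $|u_o|<2\eta$. Then $|y|\le3\eta\le\lambda$, and the leaves are fused with $o$. Translating \eqref{eq:kkt} by $u_o$ gives the last claim, with data $z_v-u_o$.
\end{proof}

Theorem~\ref{thm:sim} follows from Proposition~\ref{prop:core} and Lemma~\ref{lem:hub} with $\eta=\delta^3/3$. \qed

\section{Proofs of Theorems~\ref{thm:exp} and~\ref{thm:np}}\label{app:hard}

\subsection{Turning an Angle into Fusions}

Given a network and an integer $M\ge1$, put
\[
w=\frac{\delta^3}{4M},\qquad \eta_0=\frac{w\delta^2}{3M+1},\qquad \eta=\frac{\eta_0}3 .
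\]
For $j=1,\dots,M$, add the following observations to the core:
\begin{itemize}
\item a \emph{detector} with datum $w(-1+\ii(1-\delta/2))+3j\eta_0$, joined to $o$ and to $p_m$, each with weight $w$;
\item two \emph{sentinels} with data $\pm(1-\delta^2/2+3j\eta_0)$, each joined to $o$ with weight $1$.
\end{itemize}
Then add leaves as in Lemma~\ref{lem:hub}. The instance is connected and has $n=O((m+M)M^2)$ observations. Both $\eta$ and all edge weights are at least $1/n$. Let $K=3L+2$, which does not depend on $M$.

\begin{lemma}\label{lem:read}
Let $\delta$ be sufficiently small, and let $z$ be within $\eta$ of $z^0$.
\begin{enumerate}
\item[(i)] If $\lambda\le1-\delta^2$, there are at least $M$ clusters.
\item[(ii)] If $\lambda=1+\delta^2t$ with $t\in[-1,2]$, then either there is one cluster, or the angles $x_k=\delta^{-1}\arg(u_{p_k}-u_o)$ form an $\varepsilon$-evaluation at $t$. The first case holds for $t=2$, and the second for $t\le1$.
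\item[(iii)] In the second case, if $x_m\ge3/4$, the detectors have $M$ distinct centroids, all different from $u_o$. If $x_m\le1/4$ and $t\ge0$, all detectors, sentinels and leaves are fused with $o$, and there are exactly $K$ clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
A sentinel $v$ is fused with $o$ exactly when $|z_v-u_o|\le\lambda$. Sentinels of opposite signs have data more than $2(1-\delta^2)$ apart. So in case (i), all $M$ sentinels of one sign are not fused with $o$. For such a sentinel, \eqref{eq:kkt} determines $z_v$ from $u_v$. Their data are distinct, so their centroids are distinct. This proves (i).

For (ii) and (iii), Lemma~\ref{lem:hub} lets us take $u_o=0$, with data within $\eta_0$ of $z^0$. The sentinels are fused with $o$ when $t\ge0$. The detectors contribute at most $\lambda Mw\le\delta^3/2$ to \eqref{eq:kkt} at $p_m$. We absorb this term into the datum of $p_m$, so Proposition~\ref{prop:core} applies to the core. If the core is closed, then $t>1$. Each detector then has both neighbors at $0$ and a datum of norm at most $2\lambda w$, so its centroid is $0$. This proves (ii).

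Suppose the core is open, and write $x=x_m$. The centroid of a detector $v$ is the unique minimizer of the objective with all other centroids held fixed. It is therefore $0$ exactly when $|z_v+\lambda we^{\ii\delta x}|\le\lambda w$. Now
\[
|z_v/w+\lambda e^{\ii\delta x}|-\lambda=\delta(x-\tfrac12)+O(\delta^2).
\]
So $u_v=0$ if $x\le1/4$, and $u_v\ne0$ if $x\ge3/4$. In the first case, for $t\ge0$, the clusters are the hub's cluster and the $3L+1$ points of the chain. Finally, $u_v=u_{p_m}$ would require $|z_v-u_{p_m}-\lambda we^{\ii\delta x}|\le\lambda w$. This is impossible, since $\operatorname{Re}u_{p_m}>0$ makes the real part of this vector at most $-(2-O(\delta^2))w$. Thus, for $x\ge3/4$, \eqref{eq:kkt} again determines $z_v$ from $u_v$, and the detectors have distinct centroids.
\end{proof}

\subsection{Generating All Bit Strings}

Let $\clip(x)=\min\{1,\max\{0,x\}\}$, and put
\[
T(x)=\clip(10\min\{x,1-x\}-1),\qquad R(x)=\clip(10x-5.5).
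\]
Take $\varepsilon=0.01$, and let $\Psi$ consist of $\clip$, $T$, $R$, $1-R$, $R(1-x)$, $R(\min\{x,y\})$ and $R(\max\{x,y\})$. The blocks and $\delta$ are now fixed once and for all. The next lemma is the usual covering argument for interval maps \citep{liyorke}.

\begin{lemma}\label{lem:bits}
Let $x_0,\dots,x_k$ be continuous functions on $[0,1]$ with $|x_0(t)-t|\le\varepsilon$ and $|x_{j+1}-T(x_j)|\le\varepsilon$. There are disjoint closed intervals $I_b$, $b\in\{0,1\}^k$, with the following properties. On $I_b$, for $0\le j<k$, we have $x_j\le0.3$ if $b_j=0$ and $x_j\ge0.7$ if $b_j=1$. Moreover, $x_k$ takes on $I_b$ both a value at most $\varepsilon$ and a value at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
For $k=0$ take $[0,1]$. Suppose $x_j$ takes both kinds of values on an interval. By continuity there are closed subintervals that $x_j$ maps onto $[0.05,0.3]$ and onto $[0.7,0.95]$, and these are disjoint. On each, $T(x_j)$ takes both values $0$ and $1$. The claim follows by induction.
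\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take a chain of $k$ gates $T$ and $M=1$. Then $w$ and $\eta$ are constants, and there are $O(k)$ observations. We take $k$ proportional to $n$ and add leaves to reach exactly $n$. For fixed $z$, the angles of Lemma~\ref{lem:read} are continuous in $t\in[0,1]$, so Lemma~\ref{lem:bits} applies. By Lemma~\ref{lem:read}(iii), each of $2^k$ disjoint intervals contains a value of $t$ at which the detector is fused with $o$ and one at which it is not. This gives at least $2^{k-1}$ splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
For a formula with $k$ variables, generate $x_0,\dots,x_{k-1}$ by a chain of gates $T$. Pass each $x_j$ through $\clip$ to two \emph{literal gates}, $R(x)$ for the variable and $R(1-x)$ for its negation. Copy the literals with binary trees of gates $R$. Evaluate the formula using $R(\max\{x,y\})$ for ``or'' and $R(\min\{x,y\})$ for ``and''. Apply $1-R$ to the result to obtain the last gate $m$. Take $M=K^\ell$.

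Suppose the formula has a satisfying assignment $b$. Apply Lemma~\ref{lem:bits}, with $T(x_{k-1})$ as the last function, and take $t\in I_b$. Every true literal has value at least $0.99$, and by induction so does every true subformula. Hence $x_m\le0.01$, and there are exactly $K$ clusters.

Suppose the formula is unsatisfiable, and consider any $\varepsilon$-evaluation. Call a value high if it exceeds $1/2$. Since $R$ vanishes on $(-\infty,0.55]$, the two literal gates of a variable are never both high. A high copy gate or ``and'' gate has only high arguments, and a high ``or'' gate has at least one. A high value for the whole formula would thus give a satisfying assignment. So this value is at most $1/2$, and $x_m\ge0.99$. By Lemma~\ref{lem:read}, each $\lambda\le1+2\delta^2$ gives one cluster or at least $M$. At $\lambda=1+2\delta^2$, and hence beyond it, there is one cluster.
\end{proof}

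\section{Proof of Theorem~\ref{thm:kernel}}\label{app:kernel}

We need one more consequence of \eqref{eq:kkt}. Let $a$ be a unit vector with $\langle a,u_i\rangle>\langle a,u_j\rangle$. Sum \eqref{eq:kkt} over $\{l:\langle a,u_l\rangle\ge\langle a,u_i\rangle\}$ and take the inner product with $a$. Internal edges cancel, and edges leaving the set contribute positively. Hence
\begin{equation}\label{eq:cut}
\lambda w_{ij}\langle a,f_{ij}\rangle\le\sum_l|\langle a,z_l-u_l\rangle| .
\end{equation}
Taking $a=f_{ij}$ shows that $i$ and $j$ are fused whenever $\lambda w_{ij}$ exceeds the number of observations times the diameter of the data.

\medskip\noindent\emph{Step 1: the point set.}
Start from a planar instance of Appendix~\ref{app:hard}, with observations $v=1,\dots,n$ and edges numbered $e=1,\dots,E$. Put $\rho=n^{-4}$ and $X_v=10(v+1)$. To each $v$ assign the following connected union of segments in $\R^3$:
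\begin{itemize}
\item a column from $(X_v,0,-10v)$ to $(X_v,0,10v)$;
\item two arms, from $(X_v,0,\pm10v)$ to $(z_v^0,\pm10v)$;
\item a rail from $(X_v,0,0)$ to $(X_v,10E,0)$;
\item for each edge $e=vv'$ with $v<v'$, a bridge through $(X_v,10e,0)$, $(X_v,10e,5)$, $(X_{v'},10e,5)$ and $(X_{v'},10e,d_e)$, where $d_e\in[1.99,2.01]$ is chosen below.
\end{itemize}
Different unions are at least $5$ apart, except where a bridge ends above a rail. Subdivide every segment into equal pieces of length between $1/4$ and $1/2$, using exactly $1/2$ on the rails. The subdivision points form the \emph{group} of $v$. To the group of the hub add a \emph{tail} of $n$ points $(X_o,-j,0)$, $j=1,\dots,n$.

Add copies of the two points $(z_v^0,\pm10v)$, in numbers differing by at most one, until every group has the same size $J$. For $J$ a large enough polynomial in $n$, the mean of group $v$ is within $\rho/2$ of $(z_v^0,0)$. Let $N=nJ$ be the total number of points.

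We use the kernel $\exp(-\phi\|z_i-z_j\|^2)$, where $\phi$ is a perfect square between $C\log N$ and $2C\log N$ and $C$ is a large constant. Multiplying the data and the regularization parameter by $\sqrt\phi$ gives the kernel in the theorem. Define $d_e$ by
\[
\exp(-\phi d_e^2)=Jw_e\exp(-4\phi).
\]
For large $C$, this $d_e$ lies in the stated range. Each edge $e$ now corresponds to one pair of points at distance $d_e$. Every other pair from different groups has squared distance more than $4.2$.

Let the points be perturbed by at most $N^{-C'}$, for a large constant $C'$. This also covers rounding them to $O(\log N)$ bits. Let $\bar z_v$ be the group means, and let $\tilde w_{vv'}$ be $\exp(4\phi)/J$ times the total kernel weight between groups $v$ and $v'$. Then, for all $v\ne v'$,
\begin{equation}\label{eq:close}
\|\bar z_v-(z_v^0,0)\|\le\rho,\qquad |\tilde w_{vv'}-w_{vv'}|\le O(\phi N^{-C'})+J\exp(-\phi/5)\le\rho .
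\end{equation}

\medskip\noindent\emph{Step 2: small parameters.}
Write $\Lambda$ for the regularization parameter of the new instance. If $\Lambda\le\exp(\phi/2)$, the centroid of each tail point is within $\Lambda N\exp(-0.9\phi)<0.1$ of its datum. There are then at least $n\ge M$ clusters.

Consecutive points of a segment, and copies of one point, have weight at least $\exp(-0.3\phi)$. By \eqref{eq:cut}, every group other than the hub's is fused once $\Lambda\ge\exp(\phi/2)$. If also $\Lambda\le\exp(2\phi)$, summing \eqref{eq:kkt} over such a group shows that its centroid is within $\Lambda N\exp(-3.9\phi)\le\rho$ of $\bar z_v$. The sentinels' data are at least $1/n$ apart, so there are again at least $M$ clusters.

\medskip\noindent\emph{Step 3: large parameters.}
Consecutive tail points, and the first tail point and the rail, have weight at least $\exp(-1.1\phi)$. So for $\Lambda\ge\exp(2\phi)$ every group is fused. The group centroids then solve \eqref{eq:cc} in $\R^3$, with data $\bar z$, weights $\tilde w$ and $\lambda=\Lambda\exp(-4\phi)$. Suppose $\lambda\le2$, and let $f$ satisfy \eqref{eq:kkt} for this problem. The third coordinates of its data and centroids lie in $[-\rho,\rho]$. Thus \eqref{eq:cut} gives
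\begin{equation}\label{eq:third}
\lambda\tilde w_{vv'}|f^{(3)}_{vv'}|\le2n\rho\qquad\text{whenever }u_v\ne u_{v'} .
\end{equation}

Project the centroids and the $f_{vv'}$ onto the first two coordinates. Where two projected centroids differ, rescale the projected $f_{vv'}$ to unit length; this changes it by at most $|f^{(3)}_{vv'}|$. Then replace $\tilde w$ by $w$. By \eqref{eq:close} and \eqref{eq:third}, the projected centroids solve the original planar problem at $\lambda$, for some data within
\[
\rho+n(2n\rho+2\rho)\le1/n\le\eta
\]
of $z^0$. Hence Lemma~\ref{lem:read} applies to them at each $\lambda$.

Distinct projections come from distinct centroids. Conversely, suppose $\lambda\ge1/2$ and the ends of an edge have equal projections. Then their centroids are equal, since otherwise $|f^{(3)}_{vv'}|=1$ would contradict \eqref{eq:third}. The fusions asserted in Lemma~\ref{lem:read} all follow from fusions along edges, so all its conclusions hold for the group centroids.

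The perturbed planar data depend on $\lambda$, but the angles of the projected centroids are still continuous in $\lambda$. This is all that Lemma~\ref{lem:bits} needs. The proofs of Theorems~\ref{thm:exp} and~\ref{thm:np} therefore apply unchanged. Since $N$ is polynomial in $n$, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

\citet{ball} proved that a convex body in $\R^D$ has standard Gaussian surface area at most $4D^{1/4}$. The inner and outer parallel sets of a convex set are convex. Integrating over them shows that a Gaussian vector with covariance $\sigma^2\mathbf I$ and any mean lies within $s$ of the boundary of a given compact convex set with probability at most $8D^{1/4}s/\sigma$.

Put $\rho=(\zeta\sigma/(40dWn^{n+2}))^2$, so that $\Delta=\rho^{n+1}$. Suppose two centroids are at a distance in $(0,\Delta]$. For $k=1,\dots,n+1$, join the centroids that are within $\rho^k$ of each other, and take connected components. These $n+1$ partitions are nested, so two consecutive ones agree. We obtain a partition $\Pi$ and a number $r\le1$ with three properties: the centroids in each part have diameter at most $n\rho r$, different parts are more than $r$ apart, and $u$ is not constant on some part.

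Let $Q$ be the orthogonal projection of $(\R^d)^n$ that averages over each part, and put $\bar u=Qu$. Split \eqref{eq:kkt} as $z-u=p_{\rm in}+p_{\rm out}$, according to whether an edge lies within a part or between parts. Let $\mathcal C_\Pi\subseteq\ker Q$ be the compact convex set of all values that $p_{\rm in}$ takes as the internal $f_{ij}$ range over unit balls. The actual $p_{\rm in}$ maximizes $\langle\cdot,u-\bar u\rangle$ over $\mathcal C_\Pi$, and $u-\bar u$ is a nonzero element of $\ker Q$. So $p_{\rm in}$ lies on the boundary of $\mathcal C_\Pi$ in $\ker Q$.

We next show that $p_{\rm out}$ is nearly a function of $Qz$. Let $\hat u$ minimize \eqref{eq:cc} over the range of $Q$. Its optimality condition is $Qz-\hat u=Q\hat p$, where $\hat p$ is formed from subgradients $\hat f_{ij}$ on the edges between parts. Choose these to have least norm, so that $\hat p$ depends only on $\Pi$ and $Qz$. Since $Qz-\bar u=Qp_{\rm out}$,
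\[
\langle p_{\rm out}-\hat p,\bar u-\hat u\rangle=-\|\bar u-\hat u\|^2\le0 .
\]
As $\|u_i-\bar u_i\|\le n\rho r$ for all $i$, summing over the edges between parts gives
\[
\sum\lambda w_{ij}\big\langle f_{ij}-\hat f_{ij},\,(u_i-u_j)-(\hat u_i-\hat u_j)\big\rangle
\le\langle p_{\rm out}-\hat p,u-\bar u\rangle\le4Wn\rho r .
\]
Each inner product on the left is at least
\[
\|u_i-u_j\|\,(1-\langle f_{ij},\hat f_{ij}\rangle)\ge\tfrac r2\|f_{ij}-\hat f_{ij}\|^2 .
\]
Hence $\sum\lambda w_{ij}\|f_{ij}-\hat f_{ij}\|^2\le8Wn\rho$. By the Cauchy--Schwarz inequality, $\|p_{\rm out}-\hat p\|\le4W\sqrt{n\rho}$.

Finally,
\[
(I-Q)(z-\hat p)=p_{\rm in}+(u-\bar u)+(I-Q)(p_{\rm out}-\hat p),
\]
so the left side lies within $5Wn^{3/2}\sqrt\rho$ of the boundary of $\mathcal C_\Pi$. For a fixed $\Pi$, and conditionally on $Qz$, the left side is Gaussian on $\ker Q$ with covariance $\sigma^2\mathbf I$. A union bound over at most $n^n$ partitions bounds the probability of our supposition by
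\[
n^n\cdot8(nd)^{1/4}\cdot5Wn^{3/2}\sqrt\rho/\sigma\le\zeta .
\]
This proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem[Ball(1993)]{ball} K. Ball. The reverse isoperimetric problem for Gaussian measure. \emph{Discrete \& Computational Geometry}, 10:411--420, 1993.

\bibitem[Chi and Lange(2015)]{chilange} E. C. Chi and K. Lange. Splitting methods for convex clustering. \emph{Journal of Computational and Graphical Statistics}, 24:994--1013, 2015.

\bibitem[Chi and Steinerberger(2019)]{chistein} E. C. Chi and S. Steinerberger. Recovering trees with convex clustering. \emph{SIAM Journal on Mathematics of Data Science}, 1:383--407, 2019.

\bibitem[Chiquet et~al.(2017)]{chiquet} J. Chiquet, P. Gutierrez, and G. Rigaill. Fast tree inference with weighted fusion penalties. \emph{Journal of Computational and Graphical Statistics}, 26:205--216, 2017.

\bibitem[Disser and Skutella(2015)]{disser} Y. Disser and M. Skutella. The simplex algorithm is NP-mighty. In \emph{ACM--SIAM Symposium on Discrete Algorithms}, 2015.

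\bibitem[G\"artner et~al.(2012)]{gartner} B. G\"artner, M. Jaggi, and C. Maria. An exponential lower bound on the complexity of regularization paths. \emph{Journal of Computational Geometry}, 3:168--195, 2012.

\bibitem[Gr\"otschel et~al.(1988)]{gls} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[Hocking et~al.(2011)]{hocking} T. D. Hocking, A. Joulin, F. Bach, and J.-P. Vert. Clusterpath: an algorithm for clustering using convex fusion penalties. In \emph{International Conference on Machine Learning}, 2011.

\bibitem[Jiang and Vavasis(2020)]{jiang} T. Jiang and S. Vavasis. Certifying clusters from sum-of-norms clustering. arXiv:2006.11355, 2020.

\bibitem[Kempe(1876)]{kempe} A. B. Kempe. On a general method of describing plane curves of the $n$th degree by linkwork. \emph{Proceedings of the London Mathematical Society}, 7:213--216, 1876.

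\bibitem[Li and Yorke(1975)]{liyorke} T.-Y. Li and J. A. Yorke. Period three implies chaos. \emph{American Mathematical Monthly}, 82:985--992, 1975.

\bibitem[Li and Singer(2018)]{lisinger} Y. Li and Y. Singer. The well tempered lasso. arXiv:1806.03190, 2018.

\bibitem[Lindsten et~al.(2011)]{lindsten} F. Lindsten, H. Ohlsson, and L. Ljung. Clustering using sum-of-norms regularization: with application to particle filter output computation. In \emph{IEEE Statistical Signal Processing Workshop}, 2011.

\bibitem[Mahajan et~al.(2012)]{mahajan} M. Mahajan, P. Nimbhorkar, and K. Varadarajan. The planar $k$-means problem is NP-hard. \emph{Theoretical Computer Science}, 442:13--21, 2012.

\bibitem[Mairal and Yu(2012)]{mairal} J. Mairal and B. Yu. Complexity analysis of the lasso regularization path. In \emph{International Conference on Machine Learning}, 2012.

\bibitem[Pelckmans et~al.(2005)]{pelckmans} K. Pelckmans, J. De Brabanter, J. A. K. Suykens, and B. De Moor. Convex clustering shrinkage. In \emph{PASCAL Workshop on Statistics and Optimization of Clustering}, 2005.

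\bibitem[Spielman and Teng(2004)]{spielman} D. A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{Journal of the ACM}, 51:385--463, 2004.

\bibitem[Sun et~al.(2021)]{sun} D. Sun, K.-C. Toh, and Y. Yuan. Convex clustering: model, theoretical guarantee and efficient algorithm. \emph{Journal of Machine Learning Research}, 22(9):1--32, 2021.

\bibitem[Wang et~al.(2023)]{wang} M. Wang, T. Yao, and G. I. Allen. Supervised convex clustering. \emph{Biometrics}, 79, 2023. arXiv:2005.12198.

\bibitem[Weylandt et~al.(2020)]{weylandt} M. Weylandt, J. Nagorski, and G. I. Allen. Dynamic visualization and fast computation for convex clustering via algorithmic regularization. \emph{Journal of Computational and Graphical Statistics}, 29:87--96, 2020.

\end{thebibliography}

\end{document}
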